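\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\mtw}{\textsc{Max-TW}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\live}{live}

\begin{document}

\title{\bf Near-Optimal Approximation Algorithms\\
  for Subgraphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the problem of finding, in an edge-weighted graph, a
  heaviest subgraph of treewidth at most~$k$, for fixed~$k$.  A maximum
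  spanning forest is a $k$-approximation.  We show that this is optimal
  up to a polylogarithmic factor: we give an
  $O(k/\log k)$-approximation algorithm and prove that it is NP-hard to
  achieve a ratio of $\Omega(k/\log^4k)$, even on unweighted bipartite
  graphs.

  More generally, if the weights are on sets of at most $r$ vertices,
  then the best ratio achievable in polynomial time is
  $(k/\log^{\Theta(1)}k)^{r-1}$ for every $r$ between $2$ and $k+1$,
  unless P${}={}$NP.  The case $r=k+1$ is the maximum hypertree problem
  of Karger and Srebro, whose approximability was left open in 2001.
  For this problem, and for learning maximum-likelihood Markov networks
  of treewidth~$k$, our bounds determine the leading term of the
  exponent and the order of the second term: the threshold is
  $2^{k\log k-\Theta(k\log\log k)}$.
\end{abstract}

\section{Introduction}

Many computations that are intractable on general graphs become easy
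when the treewidth is small.  It is therefore natural to replace a given
network by one of small treewidth that retains as much of it as
possible.  A prominent example comes from statistics.  Exact inference
in a Markov network takes time exponential in its treewidth, so one
would like to fit the best network of treewidth~$k$ to a given sample.
For $k=1$, Chow and Liu~\cite{CL68} reduced this task to computing a
maximum spanning tree.  For larger~$k$, the quality of a network depends
on its cliques, and not only on its edges~\cite{S03}.

This leads to the following problem, which we call $\mtw(k,r)$; here
$k\ge2$ and $2\le r\le k+1$ are constants.  The input is a hypergraph on
a vertex set~$V$.  Every hyperedge~$e$ has between $2$ and $r$ vertices
and a \emph{profit} $p(e)\ge0$.  A graph~$H$ on~$V$ \emph{realizes}~$e$
if $e$ is a clique of~$H$.  The aim is to find a graph of treewidth at
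most~$k$ that maximizes the total profit of the realized hyperedges.  We
denote this maximum by~$\opt_k$.  For $r=2$, we are asking for a
heaviest subgraph of treewidth at most~$k$.  For $r=k+1$, we obtain the
\emph{maximum hypertree problem}~\cite{KS01} with nonnegative weights.

\paragraph{Previous Work.}
Karger and Srebro~\cite{KS01} gave an approximation algorithm with ratio
$8^kk!\,(k+1)!$ for the maximum hypertree problem.  Their solutions are
\emph{windmill farms}, that is, rooted forests with at most $k+1$ levels
in which every vertex is joined to all its ancestors.  Liang and
Srebro~\cite{LS05} studied how much of an optimum solution such a
structure can capture.  Srebro~\cite{S03} showed that the problem is
NP-hard already for $k=r=2$ and unit profits, and he transferred both the
algorithm and the hardness to Markov networks.  He pointed out the large
gap between the two results, and raised the possibility of a ratio that
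does not depend on~$k$.  We are not aware of a published lower bound
that grows with~$k$.

For $r=2$, a maximum spanning forest is a $k$-approximation, since a
graph of treewidth~$k$ is covered by $k$ forests.  For $k=2$ and unit
profits, C\u{a}linescu et al.~\cite{CFKZ12} improved the ratio
to~$12/7$.

A related approach appears in the work of Bekos et al.~\cite{B17} on contact
representations of boxes.  There, the optimum solution is planar and
hence covered by a few star forests, and a heavy star forest is found by
solving an assignment problem.  In their deterministic algorithm for
general graphs~\cite[Theorem~5]{B17}, every vertex is both a bin and an
item.  The sparsity of the optimum certifies that a good assignment
exists, and conflicts between the roles of a vertex are resolved only
afterwards.

\paragraph{Model.}
All of $k$, $r$, and $K$ below are constants.  Constants hidden in
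asymptotic notation are absolute unless stated otherwise, and $\log$ is
the binary logarithm.  Our hardness results for \mtw hold for unit
profits.  They remain true if the algorithm may output a graph of any
constant treewidth $K\ge k$, while its profit is compared to~$\opt_k$.

\paragraph{Our Contribution.}
We determine the approximability of $\mtw(k,r)$ up to a factor of
$\log^{O(r)}k$; see Table~\ref{tab:res}.

\begin{table}[tb]
  \centering
  \caption{Known and new bounds.  The known ratios are from the forest
    cover and from~\cite{KS01,S03}; $c>0$ is an absolute constant.}
  \label{tab:res}
  \medskip
  \small
  \begin{tabular}{lccccc}
    \toprule
    Problem & Known ratio & New ratio & Ref. & New hardness & Ref.\\
    \midrule
    graphs ($r=2$) & $k$ & $O(k/\log k)$ & Thm.~\ref{thm:alg}
      & $\Omega(k/\log^4k)$ & Thm.~\ref{thm:small}\\
    any $r\le k+1$ & $8^kk!(k+1)!$ & $O(k/\log k)^{r-1}$
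      & Thm.~\ref{thm:alg} & $(ck/\log^9k)^{r-1}$
      & Thm.~\ref{thm:large}\\
    Markov networks & $8^kk!(k+1)!$ & $O(k/\log k)^{k}$
      & Thm.~\ref{thm:markov} & $(ck/\log^9k)^{k}$
      & Thm.~\ref{thm:markov}\\
    \bottomrule
  \end{tabular}
\end{table}

Our algorithm (Section~\ref{sec:alg}) resembles an iterated form of the scheme of Bekos et
al.: placing an item into a bin opens a new bin, so the star forests
become nested.  As in~\cite{KS01}, we use a linear program with a
variable for every path and output a windmill farm.  We sample top-down,
as Garg et al.~\cite{GKR00} do for group Steiner trees.  The improvement
comes from constraints that express the sparsity of the optimum, and
from resolving every conflict in favor of the deeper occurrence of a
vertex.

Our main result is the lower bound (Section~\ref{sec:hard}).  We nest
$U$ copies of a hard coverage instance, in the spirit of Halperin and
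Krauthgamer~\cite{HK03}.  In a yes-instance every element lies in a
chain of $U$ chosen sets.  In a no-instance such chains have length only
about~$\sqrt U$.  With $U=k$, this would give a gap of just~$\sqrt k$.
To get a nearly linear gap, we take $U$ much larger than~$k$ and reward
only a few levels of the chain.  These are the winners of parallel
knockout tournaments, scheduled like the merge steps of a streaming
algorithm~\cite{MP80}.  Few players are alive at any time, which keeps
the treewidth small.  But a solution cannot foresee the winners, so a
chain that contains many of them must be far longer than~$\sqrt U$.
Covers by forests and star forests are used here again, to limit what a
solution of bounded treewidth can choose.

We treat large~$r$ and Markov networks in Section~\ref{sec:large} and
close with open problems in Section~\ref{sec:open}.

\paragraph{Runtimes.}
Our algorithms are deterministic and solve one linear program of size
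$|V|^{O(k)}$.  Our reductions are deterministic and take polynomial
time, with an exponent that depends on $k$ and~$K$.

\section{Some Basic Results}
\label{sec:basic}

In this section, we collect the tools for our proofs.  Recall that a
graph has treewidth at most~$k$ if and only if it is a subgraph of a
chordal graph with clique number at most $k+1$.  We may thus assume that
solutions are chordal.  The vertices of a chordal graph can be ordered
such that the set~$P_v$ of earlier neighbors of each vertex~$v$ is a
clique.  Gluing two graphs along a clique yields a graph whose treewidth
is the larger of the two treewidths.

\subsection{Graphs of Large Girth}

\begin{lemma}
  \label{lem:sparse}
  For every $K$, there is a number $g(K)$ such that every graph with
  $n$ vertices, treewidth at most~$K$, and girth at least $g(K)$ has at
  most $2n$ edges.
\end{lemma}
\begin{proof}
  Thomassen~\cite{T83} showed that every graph of minimum degree at
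  least~$3$ and sufficiently large girth has a complete minor on $K+2$
  vertices.  Hence, every nonempty subgraph of our graph has a vertex of
  degree at most~$2$.
\end{proof}

A \emph{lift} of a graph replaces every vertex by the same number of
copies, and every edge by a perfect matching between the copies of its
endpoints.  The next lemma follows a construction of
Margulis~\cite{M82}.

\begin{lemma}
  \label{lem:lift}
  For fixed $g$, a lift of girth greater than~$g$ of a given bipartite
  graph can be computed in polynomial time.
\end{lemma}
\begin{proof}
  Let $e_1,\dots,e_n$ be the edges.  The matrices
  $S=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
  $T=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely
  generate a free group~\cite{San47}.  Hence, so do the matrices
  $s_i=S^iTS^{-i}$ for $i=1,\dots,n$, whose entries are $O(n^2)$.
  Choose $q=n^{O(g)}$ such that $q-1$ exceeds, in absolute value, all
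  entries of all products of at most $g$ matrices~$s_i^{\pm1}$.  Index
  the copies of each vertex by $\mathrm{SL}_2(\Z_q)$.  If $e_i=uv$ with
  $u$ on the first side, join $(u,h)$ to $(v,hs_i)$ for all~$h$.  A
  cycle of length at most~$g$ would give a nonempty reduced word in
  the~$s_i$ that is the identity modulo~$q$.  By the choice of~$q$, it
  would be the identity over~$\Z$, a contradiction.
\end{proof}

\subsection{Nested Coverage}

All finite sets carry the uniform probability measure.  We reduce from
the following form of Feige's theorem on maximum coverage~\cite{F98},
proved by Ezra et al.

\begin{lemma}[{\cite[Section~3]{EFS24}}]
  \label{lem:feige}
  Fix $\mu_0>1$ and $0<\eps<1/e$.  Given an integer~$N_0$ and a family
  of subsets of a finite set~$\Omega_0$, each of measure $1/N_0$, it is
  NP-hard to distinguish the following cases.
  \emph{Yes:} some $N_0$ of the sets cover~$\Omega_0$.
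  \emph{No:} for all $\mu\le\mu_0$, any $\mu N_0$ of the sets cover
  measure at most $1-e^{-\mu}+\eps$.
\end{lemma}

We need a version in which the sets are grouped and almost disjoint.

\begin{lemma}
  \label{lem:system}
  Fix $0<\delta\le1/4$, and let $\psi(\xi)=(1-\delta)\xi+\xi^2/2$.
  Consider families of sets $A_{x,b}\subseteq\Omega$, indexed by
  $(x,b)\in X\times\Z_R$ with $|X|=N\ge2$, in which every set has
  measure $1/N$ and any two sets with distinct indices intersect in
  measure at most $\delta/N$.  It is NP-hard to distinguish the
  following cases.
  \begin{description}
  \item[Yes:] There is a map $b^\star\colon X\to\Z_R$ such that the sets
    $A_{x,b^\star(x)}$ partition~$\Omega$.
  \item[No:] If the sets with indices in $S\subseteq X\times\Z_R$ cover
    measure~$\xi$, then $|S|/N\ge\psi(\xi)$.
  \end{description}
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:feige} with $\eps=\delta^2$ and
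  $\mu_0=\ln(1/\eps)$, and call the sets $F_b$, where $b\in\Z_R$.
  Suppose that, in a no-instance, $\mu N_0$ sets cover measure~$\xi$.
  Then $\xi\le1-e^{-\mu}+\eps$; for $\mu>\mu_0$ this is trivial.  If
  $\xi\ge\eps$, we get
  $\mu\ge(\xi-\eps)+(\xi-\eps)^2/2\ge\xi+\xi^2/2-2\eps$.  Since also
  $\mu\ge\xi$, we have for all~$\xi$
  \[
    \mu\;\ge\;\xi+\xi^2/2-\min\{2\eps,\xi^2/2\}
       \;\ge\;\xi+\xi^2/2-\sqrt{\eps}\,\xi\;=\;\psi(\xi).
  \]

  Now take a prime $q\ge\max\{N_0R,1/\delta\}$ of polynomial size and an
  injection $\iota\colon[N_0]\times\Z_R\to\F_q$.  Let
  $\Omega=\Omega_0\times\F_q^2$, let $X=[N_0]\times\F_q$, and let
  \[
    A_{(i,t),b}=\{(\omega,f_1,f_0)\mid\omega\in F_b
      \text{ and }f_1\,\iota(i,b)+f_0=t\}.
  \]
  These sets have measure $1/(N_0q)=1/N$.  Two of them with the same
  pair $(i,b)$ are disjoint, and any other two intersect in measure at
  most $1/(N_0q^2)\le\delta/N$.  If $F_{b_1},\dots,F_{b_{N_0}}$
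  cover~$\Omega_0$, they partition it, and we set $b^\star(i,t)=b_i$.
  In a no-instance, fix $(f_1,f_0)$.  The indices in~$S$ whose linear
  equation holds give a list of sets~$F_b$, of expected length $|S|/q$.
  Apply the displayed bound to this list and average, using the
  convexity of~$\psi$.
\end{proof}

Let $U$ be a positive integer.  For a sequence
$u=(u_1,\dots,u_t)$ of $t\le U$ indices from $X\times\Z_R$, define the
\emph{box}
$Q_u=\{\omega\in\Omega^U\mid\omega_i\in A_{u_i}\text{ for all }i\le t\}$.
It has measure~$N^{-t}$.  Every sequence counts as a prefix of itself.
The following lemma adapts Lyons' energy bound for percolation on
trees~\cite{L92}.

\begin{lemma}
  \label{lem:chain}
  Consider a no-instance with $\delta\le1/(4U)$, a set~$\cM$ of nonempty
  sequences, and an integer $T\ge1$.  The boxes of the sequences that
  have at least $T$ prefixes in~$\cM$ cover measure at most
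  $4T^{-2}\sum_{u\in\cM}N^{-|u|}$.
\end{lemma}
\begin{proof}
  Call a sequence in~$\cM$ a \emph{target} if it has exactly $T$
  prefixes in~$\cM$.  No target is a prefix of another, and it suffices
  to bound the measure covered by the boxes of the targets.  We may
  assume that there is a target.  Let $P(u)$ be the probability,
  conditioned on $\omega\in Q_u$, that $\omega$ lies in the box of a
  target with prefix~$u$.  We have to bound $P(\emptyset)$.

  Let $u$ be a proper prefix of a target, with $|u|=t$, and fix
  $\omega_{t+2},\dots,\omega_U$.  Let $S$ be the set of indices~$\sigma$
  such that some target with prefix $u\sigma$ has all its conditions on
  these coordinates satisfied.  The expectation of $|S|$ is
  $\sum_\sigma P(u\sigma)$.  The expected measure of
  $\bigcup_{\sigma\in S}A_\sigma$ is $P(u)$.  Since $\psi$ is convex,
  \begin{equation}
    \label{eq:branch}
    \frac1N\sum_\sigma P(u\sigma)\;\ge\;\psi(P(u))
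      \;\ge\;(1-\delta)P(u)\bigl(1+P(u)/2\bigr).
  \end{equation}

  Consider a random walk $v_0,v_1,\dots$ that starts at the empty
  sequence, moves from $u$ to $u\sigma$ with probability proportional to
  $P(u\sigma)$, and stops at a target.  Let $\theta(u)$ be the
  probability that it visits~$u$.  Along any walk, put
  $\pi_i=\prod_{l<i}(1+P(v_l)/2)^{-1}$.  By~\eqref{eq:branch} and
  $(1-\delta)^{-U}\le4/3$, we have
  \[
    N^i\theta(v_i)\;\le\;\frac43\cdot\frac{\pi_iP(v_i)}{P(\emptyset)}
      \;\le\;\frac{4(\pi_i-\pi_{i+1})}{P(\emptyset)},
  \]
  where we used $\pi_i-\pi_{i+1}=\pi_iP(v_i)/(2+P(v_i))$.  Summing
  over~$i$ and taking expectations gives
  $\sum_uN^{|u|}\theta(u)^2\le4/P(\emptyset)$.  Every walk visits
  exactly $T$ members of~$\cM$.  Hence, by the Cauchy--Schwarz
  inequality,
  \[
    T^2=\Bigl(\sum_{u\in\cM}\theta(u)\Bigr)^2
      \le\frac4{P(\emptyset)}\sum_{u\in\cM}N^{-|u|}.\qedhere
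  \]
\end{proof}

\section{The Approximation Algorithm}
\label{sec:alg}

In this section, we first set up and round a nested assignment problem.
Then we show that the optimum of \mtw induces a good assignment.

Add $k$ dummy vertices to~$V$.  A \emph{bin} is a sequence of at most
$k+1$ distinct vertices.  We think of the bin $\sigma v$ as being opened
by placing item~$v$ into bin~$\sigma$.  A \emph{fractional assignment}
is a vector $z\ge0$, indexed by the bins, such that $z_\emptyset=1$ and
\begin{equation}
  \label{eq:lp}
  \sum_{\substack{\tau\text{ extends }\sigma\text{ and ends in }v\\
    |\tau|=|\sigma|+m}}z_\tau\;\le\;\binom k{m-1}z_\sigma
\end{equation}
for all bins~$\sigma$, vertices~$v$, and $m\ge1$.  In particular,
$z_{\sigma v}\le z_\sigma$.  Put
\[
  \gamma=\tfrac12\ln k,\qquad\beta=\gamma/k,\qquad
  \beta_0=\tfrac12(1+\beta)^{-k},\qquad
  \nu(\tau)=\beta_0\beta^{|\tau|-1}.
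\]
Note that $\beta,\beta_0\le1/2$.

We round $z$ as follows.  Discard the bins with $z_\tau=0$.  Every other
bin $\sigma v$ tosses an independent coin.  It succeeds with probability
$\beta_0z_v$ if $\sigma$ is empty, and with probability
$\beta z_{\sigma v}/z_\sigma$ otherwise.  A bin~$\tau$ is \emph{open} if
the coins of all its nonempty prefixes succeed, which happens with
probability $\nu(\tau)z_\tau$.  A nonempty open bin \emph{wins} if no
other open bin of at least the same length ends in the same vertex.

Every vertex is the last entry of at most one winning bin.  Join two
vertices if the winning bin of one is a prefix of the winning bin of the
other.  The result~$H$ is a rooted forest with at most $k+1$ levels in
which each vertex is joined to all its ancestors.  Thus, $H$ is chordal
and has treewidth at most~$k$.  We output $H$ without the dummies.

For a bin~$\tau$ and a set~$S$ of its entries that includes the last
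one, let $\mathcal E(\tau,S)$ be the event that all prefixes of~$\tau$
ending in a vertex of~$S$ win.  This event implies that $S$ is a clique
of~$H$.

\begin{lemma}
  \label{lem:round}
  We have $\Pr[\mathcal E(\tau,S)]\ge8^{-|S|}\nu(\tau)z_\tau$.
\end{lemma}
\begin{proof}
  Let $\tau=(v_1,\dots,v_t)$ with $z_\tau>0$, and condition on $\tau$
  being open.  A \emph{rival} for position~$i$ is a bin~$\tau'$ other
  than $(v_1,\dots,v_i)$ that has length at least~$i$ and ends in~$v_i$.
  Let $\sigma$ be the longest common prefix of $\tau$ and~$\tau'$, let
  $l=|\sigma|$, and let $m=|\tau'|-l$.  Since the entries of a bin are
  distinct, $l<i\le l+m$.  The rival is open with conditional
  probability $\beta_0\beta^{m-1}z_{\tau'}$ if $l=0$, and
  $\beta^mz_{\tau'}/z_\sigma$ otherwise.  Both values are at most~$1/2$.

  For given $i$ and $m$, there are at most $m$ choices of~$l$.
  By~\eqref{eq:lp}, the expected number of open rivals for position~$i$
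  is therefore at most
  \begin{align*}
    \sum_{m\ge1}\binom k{m-1}\bigl(\beta_0\beta^{m-1}+m\beta^m\bigr)
    &\le\frac12+\beta\sum_{m\ge1}\frac{m\gamma^{m-1}}{(m-1)!}\\
    &=\frac12+\gamma(1+\gamma)e^{-\gamma}\;\le\;\frac32.
  \end{align*}
  The event that a given rival is not open is decreasing in the
  remaining coins.  By Harris' inequality~\cite{H60}, such events are
  positively correlated.  As $1-x\ge4^{-x}$ for $0\le x\le1/2$, the
  probability that no rival for any of the $|S|$ positions is open is at
  least $4^{-3|S|/2}$.
\end{proof}

\begin{theorem}
  \label{thm:alg}
  $\mtw(k,r)$ admits a $16\,(8+16k/\ln k)^{r-1}$-approximation.  In
  particular, the heaviest subgraph of treewidth at most~$k$ can be
  approximated within $O(k/\log k)$.
\end{theorem}
\begin{proof}
  Let $s(\tau)$ be the total profit of the hyperedges that consist of
  entries of~$\tau$ and include its last entry.  We compute a fractional
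  assignment that maximizes $\sum_\tau\nu(\tau)s(\tau)z_\tau$ and round
  it.  For a fixed hyperedge~$e$, the events $\mathcal E(\tau,e)$ are
  disjoint: if two of them occur, each of the two bins is a prefix of
  the other.  By Lemma~\ref{lem:round}, the expected profit is at least
  $8^{-r}$ times the value of the linear program.

  To bound this value, take a chordal optimum solution, ordered as in
  Section~\ref{sec:basic}.  We extend it to a graph~$H^\star$.  Start
  with a clique on the dummies and add the other vertices in order.
  Join each new vertex~$v$ to a $k$-clique~$P_v$ that contains its
  original earlier neighbors.  This is possible because, throughout,
  every clique with at most $k$ vertices lies in a $k$-clique.  Let
  $z_\tau=1$ if $\tau$ lists a clique of~$H^\star$ in order, and
  $z_\tau=0$ otherwise.  This vector satisfies~\eqref{eq:lp}, since the
  $m-1$ entries between $\sigma$ and~$v$ form a subset of the at most
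  $k$ earlier neighbors of~$v$.

  Let $e$ be a hyperedge realized by the optimum, with last vertex~$v$.
  It contributes to $s(\tau)$ for every bin~$\tau$ that lists a set
  $S\cup\{v\}$ with $e\setminus\{v\}\subseteq S\subseteq P_v$.  The sum
  of $\nu(\tau)$ over these bins is
  \[
    \beta_0\beta^{|e|-1}(1+\beta)^{k-|e|+1}
      \;=\;\frac12\Bigl(\frac\beta{1+\beta}\Bigr)^{|e|-1}
      \;\ge\;\frac12\,(1+2k/\ln k)^{-(r-1)}.
  \]
  This yields the claimed ratio in expectation.

  Finally, $\mathcal E(\tau,e)$ says that the coins on one path of the
  tree of bins succeed and that no bin of a given set is open.  Its
  probability can be computed bottom-up in this tree, also after some
  coins have been fixed.  Hence, the method of conditional expectations
  makes the algorithm deterministic.
\end{proof}

\section{Hardness of Approximation}
\label{sec:hard}

In this section, we prove the lower bound for small~$r$.  First, we
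introduce the tournaments and show that, in a no-instance, chains
contain few winners.  Then we give the reduction.

\subsection{Knockout Tournaments}

Let $a,j\ge1$ be integers and let $U=a2^j$.  Split the \emph{positions}
$1,\dots,U$ into $2^j$ intervals of length~$a$, the \emph{blocks} of
height~$0$.  The $i$-th position of each such block belongs to
\emph{lane}~$i$.  For $l=1,\dots,j$, pair up consecutive blocks of
height $l-1$ to form the blocks of height~$l$.

Every block~$B$ of positive height has $a$ independent fair coins, one
for each lane.  They determine a set $\win(B)\subseteq B$ with one
position per lane.  If $B$ has height~$0$, then $\win(B)=B$.  If $B$ has
halves $B'$ and~$B''$, then the coin of a lane decides whether
$\win(B)$ takes that lane's position from $\win(B')$ or from
$\win(B'')$.  The $a$ positions in $\win(\{1,\dots,U\})$ are the
\emph{champions}.

The \emph{history} at position~$t$ consists of the coins of all blocks
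that end before~$t$.  Let $\live(t)$ contain the positions $t'\le t$ in
the height-$0$ block of~$t$.  In addition, let it contain $\win(B')$ for
every block with left half~$B'$ and with $t$ in its right half.  This
set is determined by the history at~$t$, and
\begin{equation}
  \label{eq:live}
  |\live(t)|\le a(j+1),\qquad
  \live(t+1)\subseteq\live(t)\cup\{t+1\}.
\end{equation}
The inclusion holds because $\win(B)\subseteq\live(t)$ for every
block~$B$ that ends at~$t$.  In particular, all champions lie in
$\live(U)$.

Now take a set system as in Lemma~\ref{lem:system}.  A \emph{point} is
a pair consisting of an outcome of all coins and an
$\omega\in\Omega^U$.  A \emph{node} of \emph{depth} $t\in\{1,\dots,U\}$
is a triple $u=(\kappa,x,b)$, where $\kappa$ is a possible history
at~$t$, $x\in X^t$, and $b\in\Z_R^t$.  The prefixes of~$u$ are obtained
by restricting all three components to a depth $t'\le t$.  The node~$u$
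\emph{contains} a point if the point's history at~$t$ is~$\kappa$ and
$\omega_i\in A_{x_i,b_i}$ for all $i\le t$.

Let $n_t$ be the number of pairs $(\kappa,x)$ of depth~$t$, and note
that $n_{t+1}\ge2n_t$.  The points contained in a node~$u$ of depth~$t$
have measure $m(u)=1/n_t$.  For a set~$\cM$ of nodes, we write
$m(\cM)=\sum_{u\in\cM}m(u)$.  A \emph{chain} is a set of nodes that is
totally ordered by the prefix relation.  If $u$ and $u'$ do not form a
chain, then either their histories contradict each other, or they have
different indices $(x_i,b_i)$ at a common position~$i$.  Hence,
\begin{equation}
  \label{eq:cross}
  \Pr[\text{a point lies in both $u$ and $u'$}]
    \;\le\;\delta\min\{m(u),m(u')\}.
\end{equation}

Given a set~$\cM$ of nodes, we call a point \emph{rich} if it is
contained in all nodes of a chain of more than $9j^3$ members of~$\cM$
whose depths are champions for this point.

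\begin{lemma}
  \label{lem:rich}
  In a no-instance with $\delta\le1/(4U)$, the rich points have measure
  at most $5\,m(\cM)/4^j$.
\end{lemma}
\begin{proof}
  For a node~$u$, let $D(u)$ be the set of depths of its prefixes
  in~$\cM$.  We exclude two bad events.

  The first is that the point lies in a node~$u$ with $|D(u)|\ge2^j$.
  Once all coins are fixed, the nodes that agree with them are just the
  sequences of Lemma~\ref{lem:chain}.  Applying that lemma and averaging
  over the coins, we see that this event has probability at most
  $4\,m(\cM)/4^j$.

  For a set~$D$ of positions, let $f_D(B)=|D\cap\win(B)|$.  Consider,
  for a block~$B$ with halves $B'$ and~$B''$, the inequality
  \begin{equation}
    \label{eq:halve}
    f_D(B)\;\le\;\Bigl(1+\frac1j\Bigr)
      \Bigl(\frac{f_D(B')+f_D(B'')}2+2j^2\Bigr).
  \end{equation}
  Fix $D$ and all coins except those of~$B$.  Then $f_D(B)$ is a sum of
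  independent $0/1$ variables with mean $\mu=(f_D(B')+f_D(B''))/2$, so
  $\mathrm E[(1+1/j)^{f_D(B)}]\le e^{\mu/j}$.  By Markov's inequality
  and $(1+1/j)\ln(1+1/j)\ge1/j$, inequality~\eqref{eq:halve} fails with
  probability at most~$e^{-2j}$.

  The second bad event is that the point lies in a node $u\in\cM$ such
  that \eqref{eq:halve} fails for $D=D(u)$ and some block~$B$ that
  contains the depth of~$u$.  The coins of such a block are not part of
  the history of~$u$.  Thus, they are independent of the event that the
  point lies in~$u$.  There are $j$ relevant blocks for each~$u$, so the
  second event has probability at most
  $m(\cM)\,je^{-2j}\le m(\cM)/4^j$.

  Suppose that neither event occurs.  Let $v$ be the deepest node of a
  chain in~$\cM$ whose nodes contain the point, and let $D=D(v)$.  Then
  $|D|<2^j$.  Moreover, \eqref{eq:halve} holds for~$D$ and every
  block~$B$ of positive height.  This is trivial if $D\cap B$ is empty.
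  Otherwise, the prefix~$u$ of~$v$ of depth $\max(D\cap B)$ belongs
  to~$\cM$, contains the point, and satisfies $D(u)\cap B=D\cap B$.

  Let $\bar f_l$ be the average of $f_D$ over the blocks of height~$l$.
  We have $\bar f_0=|D|/2^j<1$ and
  $\bar f_l\le(1+1/j)(\bar f_{l-1}+2j^2)$.  So the number of champions
  in~$D$ is $\bar f_j\le e(1+2j^3)\le9j^3$, and the point is not rich.
\end{proof}

\subsection{The Reduction}

\begin{theorem}
  \label{thm:small}
  There is an absolute constant $c_0>0$ with the following property.
  Let $K\ge k\ge2$ and $r\ge2$ be such that
  $\phi=c_0k/(r\log k)^4$ exceeds~$1$.  Given an $r$-uniform hypergraph
  with unit profits and a number~$M$, it is NP-hard to distinguish
  $\opt_k\ge\phi^{r-1}M$ from $\opt_K\le M$.  For $r=2$, the input is a
  bipartite graph, and the gap is $\Omega(k/\log^4k)$.
\end{theorem}
\begin{proof}
  We set
  \[
    j=\lceil r\log k\rceil+5,\quad a=\lfloor k/(j+1)\rfloor,\quad
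    h=10j^3,\quad U=a2^j,\quad\delta=1/(4UK^r).
  \]
  Since $j=O(r\log k)$, a sufficiently small~$c_0$ ensures that
  $a/(4h)\ge\phi>1$.  Also, $h\ge r$ and $2^j\ge20a^r$.  We reduce from
  Lemma~\ref{lem:system}, using the nodes and points defined above.

  \medskip\noindent\emph{Construction.}
  We first build an auxiliary bipartite graph~$I_0$ between
  \emph{sheets} and \emph{hubs}.  Its sheets are the elements of
  $\Gamma=\Z_R^U$.  Its hubs of depth~$t$ are the triples
  $(\kappa,x,d)$, where $(\kappa,x)$ has depth~$t$ and $d\in\Gamma$.
  For every sheet~$c$ and every node $u=(\kappa,x,b)$, there is an edge
  labeled~$u$ between $c$ and the hub $(\kappa,x,c+b)$; here $b$ is
  padded with zeros.

  Using Lemma~\ref{lem:lift}, we compute a lift~$I$ of~$I_0$ with girth
  greater than $\max\{4,2g(K)\}$.  Let $C$ and $Y$ be its sets of sheets
  and hubs.  There are $n_t|C|$ hubs of depth~$t$, and we put
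  $m(y)=1/n_t$ for each of them.  Every sheet $c\in C$ is incident to
  exactly one edge with label~$u$; let $\lambda(c,u)$ be the hub at its
  other end.  The map $\lambda(c,\cdot)$ is injective, and two hubs have
  at most one common sheet.

  Next, we create a set~$W$ of \emph{leaves}.  For every sheet $c\in C$
  and every point, it contains $K|Y|^{r+1}$ leaves.  Let $G$ be the
  bipartite graph on $Y\cup W$ in which such a leaf is adjacent to
  $\lambda(c,u)$ whenever $u$ contains the point and the depth of~$u$ is
  a champion for the point.  The hyperedges of our instance are all sets
  that consist of a leaf and $r-1$ of its neighbors in~$G$.  We set
  $M=4\binom h{r-1}|W|$.  Since $U$ is a constant, the construction
  takes polynomial time.

  \medskip\noindent\emph{Yes-instances.}
  Call a node $(\kappa,x,b)$ \emph{good} if $b_i=b^\star(x_i)$ for
  all~$i$.  The hubs $\lambda(c,u)$ with $c\in C$ and $u$ good are
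  pairwise distinct.  Indeed, a hub $(\kappa,x,d)$ of~$I_0$ has only one
  edge with a good label, because $x$ determines~$b$.  The same is then
  true in the lift.

  We describe a tree decomposition.  For each sheet~$c$, take the forest
  of good nodes under the prefix order.  The bag of a good node~$u$ of
  depth~$t$ consists of the hubs $\lambda(c,u')$, where $u'$ is a prefix
  of~$u$ with depth in $\live(t)$.  By~\eqref{eq:live}, the bags
  containing a given hub form a subtree and have size at most
  $a(j+1)\le k$.

  The point of a leaf~$w$ of sheet~$c$ lies in exactly one good node~$u$
  of depth~$U$.  Below the bag of~$u$ we attach a bag that consists
  of~$w$ and of the $a$ hubs $\lambda(c,u')$, where $u'$ is a prefix
  of~$u$ whose depth is a champion.  These hubs lie in the bag of~$u$
  and are neighbors of~$w$ in~$G$.  Turning all bags into cliques gives
  a graph of treewidth at most~$k$.  Since $a\ge h\ge r$, we obtain
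  \[
    \opt_k\;\ge\;\binom a{r-1}|W|\;\ge\;\frac{(a/h)^{r-1}}4\,M
      \;\ge\;\phi^{r-1}M.
  \]

  \noindent\emph{No-instances.}
  Let $H$ be a chordal graph on $Y\cup W$ with clique number at most
  $K+1$.  For a sheet~$c$, let $\cM_c$ be the set of nodes~$u$ such that
  $\lambda(c,u)$ is adjacent in~$H$ to $\lambda(c,u')$ for some proper
  prefix~$u'$ of~$u$.  We claim that
  \begin{equation}
    \label{eq:budget}
    \sum_{c\in C}m(\cM_c)\;\le\;4U|C|.
  \end{equation}
  Fix a depth~$t$.  For every pair $(c,u)$ with $u\in\cM_c$ of
  depth~$t$, choose one such edge of~$H$ and color it~$c$.  Different
  pairs yield different edges, since two hubs have at most one common
  sheet.  Let $F$ be the graph of the chosen edges.  Each color class
  of~$F$ is a star forest whose centers have depth less than~$t$.

  Hence, a cycle of length~$l$ in~$F$ splits into at least two maximal
  monochromatic paths.  Replace each of them by the path of length~$2$
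  in~$I$ through its sheet.  This gives a closed walk in~$I$ of length
  at most~$2l$ that never traverses the same edge twice in a row.  Such
  a walk contains a cycle, so $l\ge g(K)$.  The graph~$F$ has treewidth
  at most~$K$ and at most $(n_1+\dots+n_t)|C|\le2n_t|C|$ vertices.  By
  Lemma~\ref{lem:sparse}, it has at most $4n_t|C|$ edges.  Dividing
  by~$n_t$ and summing over~$t$ proves~\eqref{eq:budget}.

  For a leaf~$w$, let $Y_w$ be the set of hubs adjacent to~$w$ in both
  $G$ and~$H$.  At most $\binom{|Y_w|}{r-1}$ realized hyperedges
  contain~$w$.  We distinguish three types of leaves.

  (a) \emph{The set $Y_w$ is not a clique of~$H$.}  In a chordal graph,
  the common neighbors of two nonadjacent vertices form a clique.  So
  two nonadjacent hubs have at most $K$ common neighbors.  Hence, there
  are at most $K|Y|^2$ leaves of this type, and they contribute at most
  $K|Y|^{r+1}\le|W|$.

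  (b) \emph{The set $Y_w$ is a clique, but its nodes do not form a
  chain.}  Then $|Y_w|\le K$, and $Y_w$ contains an edge $yy'$ of~$H$
  whose two nodes do not form a chain.  This edge determines the sheet
  and the two nodes.  By~\eqref{eq:cross}, it accounts for at most
  $\delta\min\{m(y),m(y')\}\,|W|/|C|$ leaves.  The graph $H[Y]$ is
  covered by $K$ forests.  Charging each edge to its child endpoint
  shows that the minima sum to at most $K\sum_ym(y)=KU|C|$.  So the
  leaves of this type contribute at most
  $\delta KU|W|\cdot K^{r-1}\le|W|$.

  (c) \emph{The set $Y_w$ is a clique, and its nodes form a chain.}
  Their depths are distinct champions, so $|Y_w|\le a$.  All of these
  nodes but the first belong to~$\cM_c$, where $c$ is the sheet of~$w$.
  Thus, $|Y_w|\le9j^3+1\le h$ unless the point of~$w$ is rich with
  respect to~$\cM_c$.  By Lemma~\ref{lem:rich} and~\eqref{eq:budget},
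  the fraction of leaves with a rich point is at most
  $20U/4^j=20a/2^j$.  They contribute at most $20a^r|W|/2^j\le|W|$.  The
  other leaves contribute at most $\binom h{r-1}|W|$.

  In total, $H$ realizes at most $\bigl(\binom h{r-1}+3\bigr)|W|\le M$
  hyperedges.
\end{proof}

\section{Hypertrees and Markov Networks}
\label{sec:large}

The bound of Theorem~\ref{thm:small} deteriorates as $r$ grows.  We now
extend it to all $r\le k+1$ by composing instances, and then transfer
our results to Markov networks.

For hypergraphs $\cA$ and~$\cB$ with unit profits, define $\cA\circ\cB$
as follows.  Take the vertices of~$\cA$ and, for every hyperedge~$e$
of~$\cA$, a private copy~$\cB_e$ of~$\cB$.  The hyperedges are the sets
$e\cup f$, where $f$ is a hyperedge of~$\cB_e$.

\begin{lemma}
  \label{lem:compose}
  If $\cA$ is $r$-uniform, then for all $k$ and $K$,
  \begin{align*}
    \opt_{k+r}(\cA\circ\cB)&\ge\opt_{k+r}(\cA)\cdot\opt_k(\cB),\\
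    \opt_K(\cA\circ\cB)&\le\opt_K(\cA)\cdot\opt_K(\cB).
  \end{align*}
\end{lemma}
\begin{proof}
  For the first bound, take an optimum solution for~$\cA$.  For each
  hyperedge~$e$ that it realizes, join all of~$e$ to an optimum solution
  for~$\cB_e$.  This glues a graph of treewidth at most $k+r$ onto the
  clique~$e$.  For the second bound, restrict a solution to the vertices
  of~$\cA$ and to those of each~$\cB_e$.
\end{proof}

\begin{theorem}
  \label{thm:large}
  There is an absolute constant $c>0$ such that, for all $k\ge2$ and
  $2\le r\le k+1$, it is NP-hard to approximate $\mtw(k,r)$ within
  $(ck/\log^9k)^{r-1}$ whenever this number exceeds~$1$.  This holds for
  $r$-uniform hypergraphs with unit profits, and even if the output may
  have any constant treewidth $K\ge k$.
\end{theorem}
\begin{proof}
  By choosing $c$ small, we may assume that $k$ is large.  Let
  $\ell=\lceil\log k\rceil$.  For $r\le\ell$, the claim follows from
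  Theorem~\ref{thm:small}.  Otherwise, let $L=\lfloor k/\ell\rfloor$ and
  $r'=\min\{r,k-L\}$.  Write $r'=r_1+\dots+r_s$ with
  $\ell+1\le r_i\le2\ell+1$.

  Starting from one instance of an NP-complete problem, apply
  Theorem~\ref{thm:small} with treewidth~$L$ and hyperedge size~$r_i$,
  for $i=1,\dots,s$.  We get hypergraphs~$\cA_i$, numbers~$M_i$, and a
  value $\phi=\Theta(k/\ell^9)$ with $32<\phi\le k$ such that either
  $\opt_L(\cA_i)\ge\phi^{r_i-1}M_i$ for all~$i$, or
  $\opt_K(\cA_i)\le M_i$ for all~$i$.  Let
  $\cA=\cA_1\circ(\cA_2\circ(\cdots\circ\cA_s))$, which has polynomial
  size.  Since $L+r'\le k$, Lemma~\ref{lem:compose} shows that either
  $\opt_k(\cA)\ge\phi^{r'-s}\prod_iM_i$ or $\opt_K(\cA)\le\prod_iM_i$.
  Adding $r-r'$ private vertices to each hyperedge preserves both
  bounds, as $r\le k+1$.

  We have $s\le r/\ell$.  If $r'<r$, then $r>k/2$ and
  $r-r'\le L+1\le4r/\ell$.  Using $\phi\le2^\ell$, we conclude that the
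  gap is at least $\phi^{r-5r/\ell}\ge(\phi/32)^r$.
\end{proof}

In the learning problem, we are given a sample of discrete random
variables $(X_v)_{v\in V}$, and we seek a Markov network of treewidth at
most~$k$ with maximum likelihood.  Following Srebro~\cite{S03}, we
measure a solution by its \emph{gain} in log-likelihood per sample over
the model in which all variables are independent.  It suffices to
consider chordal graphs.  For such a graph, ordered as in
Section~\ref{sec:basic}, the gain is $\sum_vI(X_v;X_{P_v})$, where $I$
denotes mutual information in the empirical distribution.  This is
Srebro's sum of clique weights, grouped by the last vertex of each
clique.

\begin{theorem}
  \label{thm:markov}
  The maximum gain of a Markov network of treewidth at most~$k$ can be
  approximated within $O(k/\log k)^k$.  It is NP-hard to approximate it
  within $(ck/\log^9k)^k$ whenever this number exceeds~$1$, even for
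  binary variables.
\end{theorem}
\begin{proof}
  For the algorithm, treat the dummies as constant variables.  For a bin
  $\tau=\sigma v$ of length $k+1$, let $s(\tau)=I(X_v;X_\sigma)$.  By
  Pinsker's inequality, every nonzero $s(\tau)$ is at least inverse
  polynomial in the sample size.  So we can round these values to
  rationals at the cost of a factor of~$2$.  Maximize
  $\sum_{|\tau|=k+1}s(\tau)z_\tau$ over all fractional assignments.  The
  assignment in the proof of Theorem~\ref{thm:alg} shows that the value
  is at least the optimum gain, since enlarging $P_v$ cannot decrease
  $I(X_v;X_{P_v})$.

  Now round as before.  If all nonempty prefixes of $\tau=\sigma v$ win,
  then the ancestors of~$v$ are exactly the entries of~$\sigma$, and $v$
  contributes $s(\tau)$ to the gain.  By Lemma~\ref{lem:round}, this
  happens with probability at least $8^{-(k+1)}\beta_0\beta^kz_\tau$.
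  All contributions are nonnegative, and
  $\beta_0\beta^k=\frac12(1+2k/\ln k)^{-k}$.  The ratio follows, and the
  derandomization is unchanged.

  For the hardness, we use a variant of Srebro's parity
  construction~\cite{S03}.  Take a $(k+1)$-uniform hypergraph $(V,E)$
  from Theorem~\ref{thm:large}.  Choose distinct elements~$\alpha_v$ in
  a field~$\F$ of characteristic~$2$ and size at most $2|V|$, and let
  $a_v=(1,\alpha_v,\dots,\alpha_v^{2k+1})$.  Any $2k+2$ of these vectors
  are linearly independent.  For each $e\in E$ and each $\F_2$-linear
  map $\chi\colon\F^{2k+2}\to\F_2$ that vanishes on $\sum_{v\in e}a_v$,
  add the observation $(\chi(a_v))_{v\in V}$ to the sample.  The sample
  has polynomial size.

  Let $S\subseteq V$ with $1\le|S|\le k+1$.  Among the observations
  created for~$e$, the parity of the variables in~$S$ is always even if
  $S=e$, and it is unbiased otherwise.  Thus, $X_S$ is uniform unless
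  $S\in E$, and all hyperedges have the same nonuniform marginal
  distribution.  Consequently, there is an $\eta>0$ such that, for
  $|P|\le k$, the value $I(X_v;X_P)$ equals $\eta$ if $P\cup\{v\}\in E$
  and $0$ otherwise.  The gain of a chordal graph of treewidth at
  most~$k$ is therefore $\eta$ times the number of hyperedges that it
  realizes.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:open}

We have shown that, unless P${}={}$NP, the best approximation ratio for
$\mtw(k,r)$ is $(k/\log^{\Theta(1)}k)^{r-1}$.  For graphs, one forest of
a forest cover is thus almost the best that can be guaranteed in
polynomial time.  For hypertrees and Markov networks, nested star
forests play the same role.

The power of the logarithm remains open.  For graphs it lies between $1$
and~$4$, and we do not know whether $k/\log k$ is the true threshold.
Our lower bounds are meaningful only for large~$k$, so the best ratios
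for small values such as $k=2$ or $k=3$ are also unknown.  Finally, it
would be useful to achieve the ratio $O(k/\log k)$ for graphs in time
polynomial in both $|V|$ and~$k$.

\end{document}
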